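# Exponential Decay of Sensitivity and Model Predictive Control for Parabolic PDEs with Active Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when perturbations of a parabolic linear quadratic optimal control problem decay exponentially in time, uniformly over all convex constraints on a given linear function of state and control. For detectable systems, this holds if and only if the state equation is uniformly solvable with the constrained quantity held at zero. Nothing is assumed about active sets or multipliers. We deduce that the closed-loop loss of Model Predictive Control (MPC) is bounded by exponentially weighted error indicators plus a term exponentially small in the horizon. We also prove the exponential turnpike property for the heat equation with localized control and pointwise state constraints, and show that it can fail for box-constrained Neumann control.

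## 1. Introduction

In this work, we develop a stability theory for MPC of parabolic PDEs with active constraints. MPC replaces an optimal control problem (OCP) on a long interval $(0,S)$ by a sequence of shorter ones.

> **Algorithm 1 (MPC).** Given a horizon $T$, a sampling time $\tau$ and a state $x_0$, let $t_k=\min(k\tau,S)$. For $k=0,1,\dots$, as long as $t_k<S$:
> 1. Solve the OCP on $I_k=(t_k,\min(t_k+T,S))$ from $x_k$, exactly or approximately.
> 2. Apply the control on $(t_k,t_{k+1})$ and call the resulting state $x_{k+1}$.

Grüne, Schaller and Schiela [5, 6] showed that errors committed late in the horizon have exponentially little influence on the feedback, and used this for goal oriented grid refinement. In [6] they exclude control constraints because the required stability results were missing, and they demonstrate the closed-loop gain numerically.

The same gap exists in turnpike theory. Exponential estimates are usually obtained by linearizing the optimality system [2, 15]. Their extension to constraints is posed as a problem in [15], and for steady states that saturate the constraints in [13]. Dissipativity allows constraints, but gives only measure or integral turnpike properties [14] unless further bounds on a value function are assumed [4]. Saturation can destroy uniform exponential estimates even for an ODE [1, Remark 4.3].

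In finite dimensions and discrete time, exponential decay with inequality constraints is known under uniform controllability or regularity conditions on the constraints that are active along the unknown solution [10, 12, 16]. Such conditions are not available for pointwise state constraints on PDEs, whose multipliers are in general measures.

Our objective is threefold. First, we give a necessary and sufficient condition for exponential decay under arbitrary time-dependent convex constraints (Theorem 3). The condition is linear and does not involve the solution. Second, we prove recursive feasibility and a closed-loop performance bound for inexact MPC without terminal conditions (Theorem 7). Third, we treat three problems to which the condition does not apply directly:

- localized control with state bounds on the whole domain (Theorem 9);
- control constraints for unstable equations (Theorem 10);
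- box-constrained Neumann control, where the exponential turnpike property fails (Theorem 11).

To our knowledge, Theorems 6 and 9 are the first exponential turnpike results for parabolic PDEs that allow pointwise state constraints to be active at the turnpike.

The main idea is to interpolate convexly between two solutions with a time-dependent weight, and then to repair the state equation without changing the constrained quantity. Convex cut-offs are classical for obstacle problems [7], and the use of convexity in turnpike theory goes back at least to [11]. The Neumann series in Lemma 2 is the device of [5, 6].

## 2. Setting and preliminaries

### 2.1. Optimal control problem and optimality conditions

Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of separable real Hilbert spaces with $\|\cdot\|_{V^*}\le\|\cdot\|_H\le\|\cdot\|_V$, and let $U,Y,Z$ be separable Hilbert spaces. The operators
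$$A(t)\in L(V,V^*),\quad B(t)\in L(U,V^*),\quad C(t)\in L(V,Y),\quad D(t)\in L(V\times U,Z)$$
are strongly measurable and uniformly bounded for $t\ge0$. We assume $-\langle A(t)v,v\rangle\ge\gamma_0\|v\|_V^2-\gamma_1\|v\|_H^2$ with $\gamma_0>0$. Source terms take values in a fixed space $F\in\{H,V^*\}$.

For $I=(t_0,t_1)$ let $W(I)=\{x\in L_2(I;V):\dot x\in L_2(I;V^*)\}$. For a pair $w=(w_x,w_u)=(x,u)\in W(I)\times L_2(I;U)$ we set
$$Ew=\dot x-Ax-Bu.$$
Depending on its argument, $\|\cdot\|_I$ is the norm of $L_2(I;V\times U)$, of its dual $L_2(I;V^*\times U)$, or of $L_2(I;F)$. The dual pairing is $\langle\cdot,\cdot\rangle_I$. Generic constants $c$ never depend on the time interval. The embedding $W(I)\hookrightarrow C(\bar I;H)$ gives
$$\max_{t\in\bar I}\|x(t)\|_H\le c\|w\|_I\qquad\text{if }Ew=0\text{ and }|I|=1.\tag{1}$$

Let $K(t)\subset Z$ be nonempty, closed and convex, let $y_d,u_d$ be locally square integrable, and let $\alpha>0$. Put
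$$J_I(w)=\frac12\int_I\|Cx-y_d\|_Y^2+\alpha\|u-u_d\|_U^2\,dt.$$
For bounded $I$, the problem $P(I,x_0,f,r)$ is
$$\min\ J_I(w)-\langle r,w\rangle_I\quad\text{s.t.}\quad Ew=f,\quad x(t_0)=x_0,\quad Dw(t)\in K(t)\ \text{ a.e.}$$
The functional $r$ models perturbations. The derivatives of the cost are $J'(w)=(C^*(Cx-y_d),\alpha(u-u_d))$ and $Qw=(C^*Cx,\alpha u)$.

The admissible set is closed and convex, and the cost is strongly convex on it. A feasible problem therefore has a unique solution $w$, characterized by
$$\langle J'(w)-r,v-w\rangle_I\ge0\qquad\text{for all admissible }v.\tag{2}$$

### 2.2. Correctors

**Assumption 1.** There is $\kappa>0$ such that the following hold on every bounded interval $I=(t_0,t_1)$.

(i) *Detectability.* For all $x\in W(I)$,
$$\|x\|_{L_2(I;V)}\le\kappa\big(\|Cx\|_{L_2(I;Y)}+\|\dot x-Ax\|_{L_2(I;V^*)}+\|x(t_0)\|_H\big).$$

(ii) *Correctors.* For every $f\in L_2(I;F)$ there is a pair $p$ with
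$$Ep=f,\qquad p_x(t_0)=0,\qquad Dp=0,\qquad\|p\|_I\le\kappa\|f\|_I.$$

By the energy estimate, part (i) holds if $C$ is the embedding into $H$, if $-A$ is uniformly coercive, or under the detectability assumption of [6]. It implies
$$\|w\|_I^2\le c\big(\langle Qw,w\rangle_I+\|Ew\|_I^2+\|x(t_0)\|_H^2\big).\tag{3}$$
Hence, if $w$ is optimal for $r=0$ and $v$ is admissible, (2) yields
$$\|v-w\|_I^2\le c\,(J_I(v)-J_I(w)).\tag{4}$$

For $D=0$, part (ii) is a stabilizability condition. It also holds in the following cases.

(a) *Control constraints.* Let $Dw=u$ and $F=V^*$. Then (ii) says that the uncontrolled equation is $L_2$-stable.

(b) *Distributed control with any convex state constraint.* Let $U=F=H$, $Bu=u$ and $Dw=x$. Then $p=(0,-f)$ is a corrector. This covers moving obstacles and gradient bounds, also for unstable $A$.

(c) *Neumann control with pointwise state constraints.* Consider $\dot x=\Delta x$ and $\partial_\nu x=u\in L_2(\partial\Omega)$ on a smooth bounded domain, with constants $a\le x_0\le b$. By the maximum principle, $a\le x\le b$ holds in $\Omega$ if and only if it holds for the trace $Dw=x|_{\partial\Omega}$. Take $F=H$, let $p_x$ solve the homogeneous Dirichlet problem with source $f$, and set $p_u=\partial_\nu p_x$. The bound follows from $H^2$-regularity.

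A *$\mu$-weight* is a locally Lipschitz function $\theta>0$ of time with $|\dot\theta|\le\mu\theta$.

**Lemma 2.** *Let Assumption 1(ii) hold, let $2\mu\kappa\le1$, and let $\theta$ be a $\mu$-weight on $I=(t_0,t_1)$, $t_1\le\infty$. There is a linear map $R$, defined whenever $\theta^{-1}f\in L_2(I;F)$, with*
$$ERf=f,\qquad(Rf)_x(t_0)=0,\qquad DRf=0,\qquad\|\theta^{-1}Rf\|_I\le2\kappa\|\theta^{-1}f\|_I.$$

*Proof.* By weak compactness, Assumption 1(ii) extends to $t_1=\infty$. The corrector $R_0h$ of minimal norm is linear in $h$, and $\|R_0\|\le\kappa$. We have
$$E(\theta R_0h)=\theta\big(h+(\dot\theta/\theta)(R_0h)_x\big).$$
The map $h\mapsto(\dot\theta/\theta)(R_0h)_x$ has norm at most $1/2$ on $L_2(I;F)$. So there is a unique $h$ for which the right-hand side equals $f$, and $\|h\|_I\le2\|\theta^{-1}f\|_I$. Set $Rf=\theta R_0h$. ∎

Whenever needed, $Rf$ is extended by zero to the left of $t_0$.

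## 3. Exponential decay of sensitivity

We write $\delta w=w_1-w_2$, and similarly for other quantities.

**Theorem 3.** *Let Assumption 1(i) hold. Then Assumption 1(ii) is equivalent to the existence of $\mu_0,c>0$ such that the following hold for all bounded intervals, all sets $K(t)$, all references and all data.*

*(a) Feasibility of $P(I,x_0,f,r)$ does not depend on $f$.*

*(b) If $w_i$ solves $P(I,x_0,f_i,r_i)$, $i=1,2$, and $\theta$ is a $\mu_0$-weight, then*
$$\|\theta\,\delta w\|_I\le c\big(\|\theta\,\delta f\|_I+\|\theta\,\delta r\|_I\big).\tag{5}$$

*In this case, (5) also holds for different initial states if $c\|\theta\,\delta w\|_{I\cap(t_0,t_0+1)}$ is added to the right-hand side.*

*Proof.* For necessity, take $K(t)=\{0\}$ and let $y_d,u_d,x_0,r$ vanish. For $f=0$ the solution is zero. By (a) and (b) with $\theta=1$, the solution for general $f$ exists and is a corrector.

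Now let Assumption 1(ii) hold. Adding a corrector to an admissible pair proves (a). For (b), let $\theta$ be a $\mu$-weight with $\mu\le\min(1,1/(2\kappa))$. By homogeneity we may assume $\theta\le1$. Let $\chi=1$ if the initial states agree, and $\chi(t)=\min(1,t-t_0)$ otherwise. Write $N=\|\theta\,\delta w\|_I$, and let $G$ be the sum of the norms on the right-hand side of the claimed estimate. Then
$$N\le\|\chi\theta\,\delta w\|_I+G,\qquad\|E(\chi\theta\,\delta w)\|_I\le\mu N+G.\tag{6}$$

Set $\rho=\chi^2\theta^2\in[0,1]$ and
$$p=R(\rho\,\delta f+\dot\rho\,\delta x),\qquad d=\rho\,\delta w-p.$$
Lemma 2 gives $\|\theta^{-1}p\|_I\le c(\mu N+G)$. Moreover $Ed=0$, $d_x(t_0)=0$, and
$$D(w_1-d)=(1-\rho)Dw_1+\rho Dw_2,\qquad D(w_2+d)=\rho Dw_1+(1-\rho)Dw_2.$$
Hence $w_1-d$ is admissible for the first problem and $w_2+d$ for the second. Adding the two inequalities (2) gives $\langle Q\,\delta w-\delta r,d\rangle_I\le0$. Therefore
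$$\langle Q\,\delta w,\rho\,\delta w\rangle_I\le\langle Q\,\delta w,p\rangle_I+\langle\delta r,\rho\,\delta w-p\rangle_I\le c(\mu N^2+NG+G^2).$$
We apply (3) to $\chi\theta\,\delta w$, whose initial value vanishes, and use (6) to obtain
$$N^2\le c(\mu N^2+NG+G^2).\tag{7}$$
The constant does not depend on $\mu$. For $\mu=\mu_0$ small enough we conclude $N\le cG$. ∎

**Remark 4.** The secondary state and control of [6] solve a problem of this type for the linearized dynamics, with vanishing $x_0,f,y_d,u_d$ and with $r$ supported in $[0,\tau]$. Comparing with the zero solution and choosing $\theta=e^{\mu_0t}$ shows that they decay exponentially. Under Assumption 1, this remains true if they are restricted by arbitrary closed convex cones $K(t)$, such as those defined by active constraints.

From now on we fix $\mu\in(0,\mu_0]$. The next lemma shows that shortening the horizon is a perturbation localized at its end.

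**Lemma 5.** *Let Assumption 1 hold, let $w$ solve $P((t_0,S),x_0,f,0)$, and let $t_0+1\le t_1<S$. Then $w$ solves $P((t_0,t_1),x_0,f,r)$ for some $r$ supported in $[t_1-1,t_1]$ with*
$$\|r\|_{(t_0,t_1)}\le c\|e^{-\mu(t-t_1)}J'(w)\|_{(t_1-1,S)}.$$

*Proof.* Let $\chi(t)=\min(1,(t_1-t)_+)$. Take $R$ on $(t_1-1,S)$ with weight $e^{-\mu(t-t_1)}$, and define
$$\langle r,e\rangle=\langle J'(w),(1-\chi)e\rangle_{(t_0,t_1)}+\langle J'(w),R(\dot\chi e_x)\rangle_{(t_1-1,S)}.$$
This functional has the stated support and norm. Let $w+e$ be admissible on $(t_0,t_1)$ and put $d=\chi e-R(\dot\chi e_x)$. Then $w+d$ is admissible on $(t_0,S)$, so
$$\langle J'(w)-r,e\rangle_{(t_0,t_1)}=\langle J'(w),d\rangle_{(t_0,S)}\ge0.\qquad∎$$

If all data are constant in time, the *steady problem* minimizes the integrand of $J_I$ subject to $Ax+Bu+f=0$ and $Dw\in K$. We denote the solution of $P((0,T),x_0,f,0)$ by $w_T=(x_T,u_T)$.

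**Theorem 6.** *Let Assumption 1 hold, let all data be constant in time, and let $\bar w=(\bar x,\bar u)$ solve the steady problem. Suppose some admissible pair $v$ on $(0,\infty)$ starting at $x_0$ satisfies $\sup_t\|v\|_{(t,t+1)}<\infty$. Then, for all $T\ge1$ and $t\in[0,T]$,*
$$\|x_T(t)-\bar x\|_H+\|w_T-\bar w\|_{(t,t+1)\cap(0,T)}\le c\big(e^{-\mu t}+e^{-\mu(T-t)}\big).\tag{8}$$

*Proof.* The pair $v$ is optimal for $r=J'(v)$. Thus (5) with $\theta=e^{-\mu t}$ gives $\|w_T\|_{(0,1)}\le c$.

We claim that the conclusion of Lemma 5 holds for $w=\bar w$, with $t_0=0$, $t_1=T$ and $S=\infty$. Only the inequality $\langle J'(\bar w),d\rangle_{(0,\infty)}\ge0$ needs a new argument. By Lemma 2, $d$ is integrable on $(0,\infty)$. Integrating $Ed=0$ shows that $\bar d=\int_0^\infty d\,dt$ satisfies $A\bar d_x+B\bar d_u=0$. Furthermore,
$$D\Big(\bar w+\frac{\bar d}{\int\chi}\Big)=\frac{\int\chi\,D(\bar w+e)}{\int\chi}\in K.$$
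Steady optimality of $\bar w$ now gives the required inequality.

So $\bar w$ solves $P((0,T),\bar x,f,r)$ with $r$ supported in $[T-1,T]$ and bounded independently of $T$. Theorem 3 for different initial states, with the weight $e^{-\mu|\cdot-t|}$, and (1) yield (8). ∎

## 4. Error indicators and closed-loop performance

Suppose $P((0,S),x_0,f,0)$ is feasible, with solution $w^*$. In step $k$ of Algorithm 1 we allow any admissible pair $\tilde w_k$ on $I_k$ starting at $x_k$. Every such pair solves $P(I_k,x_k,f,r_k)$ for some residual $r_k$, and $r_k=0$ corresponds to an exact solve. Define
$$\theta_k(t)=e^{-\mu(t-t_k)},\qquad\eta_k=\|\theta_kr_k\|_{I_k}.$$
Let $w_{\rm cl}$ be the closed-loop pair and write $J=J_{(0,S)}$.

**Theorem 7.** *Let Assumption 1 hold and let $T\ge\tau+1$. Then every subproblem of Algorithm 1 is feasible. There are $c$ and $T_0$, independent of $S$, $K$, $x_0$, $f$ and the references, such that for $T\ge T_0$*
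$$c^{-1}\|w_{\rm cl}-w^*\|_{(0,S)}^2\le J(w_{\rm cl})-J(w^*)\le c\Big(\sum_k\eta_k^2+e^{-2\mu T}J(w^*)\Big).\tag{9}$$

*Proof.* The first inequality is (4). For the second, we follow [9, 10] in comparing each step with the optimal continuation. Suppose inductively that the problem on $(t_k,S)$ from $x_k$ is feasible, with solution $w^k$ and value $\mathcal V_k$. Then the subproblem on $I_k$ is feasible too.

*One step.* Set $e=\tilde w_k-w^k$ on $I_k$. Let $\varepsilon_k=\|\theta_kJ'(w^k)\|_{(t_k+T-1,S)}$ if $t_k+T<S$, and $\varepsilon_k=0$ otherwise. Lemma 5 and Theorem 3 give
$$\|\theta_ke\|_{I_k}\le c(\eta_k+\varepsilon_k).$$
Let $\chi(t)=\min(1,(t_{k+1}+1-t)_+)$, take $R$ on $(t_{k+1},S)$ with weight $\theta_k$, and put $d=\chi e-R(\dot\chi e_x)$. Since $\theta_k^{-1}\le c\,\theta_k$ on the support of $\chi$,
$$\|\theta_k^{-1}d\|_{(t_k,S)}\le c(\eta_k+\varepsilon_k).$$

The pair $w^k+d$ is admissible on $(t_k,S)$ and equals $\tilde w_k$ up to $t_{k+1}$. This completes the induction for feasibility. It also gives
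$$a_k:=J_{(t_k,t_{k+1})}(\tilde w_k)+\mathcal V_{k+1}-\mathcal V_k\le\big\langle J'(w^k)+\tfrac12Qd,\,d\big\rangle_{(t_k,S)},$$
where $\mathcal V_{k+1}=0$ if $t_{k+1}=S$.

The pair $\tilde w_k-d$ is admissible on $I_k$, so $\langle J'(\tilde w_k)-r_k,d\rangle_{I_k}\le0$. Hence
$$\langle J'(w^k),d\rangle_{(t_k,S)}\le\langle r_k-Qe,d\rangle_{I_k}+\varepsilon_k\|\theta_k^{-1}d\|_{(t_k,S)}.$$
We conclude that
$$0\le a_k\le c(\eta_k^2+\varepsilon_k^2).\tag{10}$$

*Summation.* The $a_k$ sum to $L:=J(w_{\rm cl})-J(w^*)$. Following $\tilde w_k$ up to $t_{k+1}$ and $w^{k+1}$ afterwards costs $\mathcal V_k+a_k$. So (4) gives $\|w^{k+1}-w^k\|_{(t_{k+1},S)}^2\le ca_k$. Both pairs are optimal on $(t_{k+1},S)$ for their own initial states, and Theorem 3 improves this bound to
$$\|e^{\mu(t-t_{k+1})}(w^{k+1}-w^k)\|_{(t_{k+1},S)}\le c\sqrt{a_k}.$$
Since $w^0=w^*$, it follows that
$$\|w^k-w^*\|_{(t_k,S)}\le c\sum_{j<k}e^{-\mu(t_k-t_{j+1})}\sqrt{a_j}.$$
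By Young's convolution inequality, the squares of the left-hand sides sum to at most $cL$. We also have $\|J'(w^*)\|_{(0,S)}^2\le cJ(w^*)$, and for every $t$,
$$\sum_{k:\ t_k+T-1<t}\theta_k(t)^2\le ce^{-2\mu T}.$$
Writing $J'(w^k)=J'(w^*)+Q(w^k-w^*)$, we obtain $\sum_k\varepsilon_k^2\le ce^{-2\mu T}(J(w^*)+L)$. Now sum (10) and absorb the term $ce^{-2\mu T}L$ for $T\ge T_0$. ∎

In particular, exact MPC achieves the optimal cost up to the factor $1+ce^{-2\mu T}$. No bound on the references is needed, so exponentially growing references as in [6] are included.

For control constraints, $\eta_k$ is bounded by the residuals of an arbitrary numerical approximation.

**Corollary 8.** *Let Assumption 1 hold with $Dw=u$ and $F=V^*$. Let $\tilde x,\tilde\lambda\in W(I_k)$, where $\tilde\lambda$ vanishes at the right endpoint. Let $\tilde u\in L_2(I_k;U)$ be the pointwise projection of $u_d-B^*\tilde\lambda/\alpha$ onto $K(t)$. If $\tilde u$ is applied in step $k$, then (9) holds with*
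$$\eta_k\le c\big(\|\tilde x(t_k)-x_k\|_H+\|\theta_k\rho^x\|_{L_2(I_k;V^*)}+\|\theta_k\rho^\lambda\|_{L_2(I_k;V^*)}\big),$$
*where $\rho^x=E(\tilde x,\tilde u)-f$ and $\rho^\lambda=-\dot{\tilde\lambda}-A^*\tilde\lambda-C^*(C\tilde x-y_d)$.*

*Proof.* Let $x$ be the exact response to $\tilde u$ from $x_k$. Set $\tilde w_k=(x,\tilde u)$ and $r_k=(C^*C(x-\tilde x)-\rho^\lambda,0)$. If $\tilde w_k+e$ is admissible, integration by parts gives
$$\langle J'(\tilde w_k)-r_k,e\rangle_{I_k}=\int_{I_k}\langle\alpha(\tilde u-u_d)+B^*\tilde\lambda,e_u\rangle_U\,dt\ge0.$$
So $r_k$ is a residual for $\tilde w_k$.

The difference $x-\tilde x$ solves the uncontrolled equation with source $-\rho^x$. Subtract the free solution with the same initial value, cut off over $(t_k,t_k+1)$. The remainder is a corrector, and correctors are unique because $Dw=u$. Lemma 2 with the weight $\theta_k^{-1}$ therefore bounds $\theta_k(x-\tilde x)$ as claimed. ∎

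For a dG(0)cG(1) discretization on any grids, $\tilde x$ and $\tilde\lambda$ may be taken as piecewise linear interpolants in time. A residual at time $t$ then enters the closed-loop cost squared and multiplied by $e^{-2\mu(t-t_k)}$. This justifies, in closed loop, grids that coarsen along the horizon.

## 5. Model problems

### 5.1. Localized control with pointwise state constraints

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $\Omega_o\subset\Omega$ be measurable, and let $\Omega_c$ be open with $\bar\Omega_c\subset\Omega$. Put $O=\Omega\setminus\bar\Omega_c$. We assume that every point of $\partial\Omega_c$ lies on the boundary of a ball contained in $O$, and that the closure of every component of $O$ meets $\partial\Omega$. Convex sets $\Omega_c$ are an example.

For constants $a<0<b$ and controls extended by zero outside $\Omega_c$, consider
$$\min\ \frac12\int_I\|x-y_d\|_{L_2(\Omega_o)}^2+\alpha\|u\|_{L_2(\Omega_c)}^2\,dt\quad\text{s.t.}\quad\dot x-\Delta x=u,\quad x|_{\partial\Omega}=0,\quad a\le x\le b\ \text{ in }I\times\Omega.\tag{11}$$
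The constraint is imposed everywhere, so Assumption 1(ii) fails for $Dw=x$.

**Theorem 9.** *Let $x_0\in C(\bar\Omega)$ vanish on $\partial\Omega$ and satisfy $a\le x_0\le b$, with strict inequalities outside $\Omega_c$. For each $m>0$ there are $\mu,c>0$ such that the following hold for (11) and references with $|y_d|\le m$.*

*(a) Solutions on $I=(0,T)$ for two references satisfy $\|\theta\,\delta w\|_I\le c\|\theta\,\delta y_d\|_{L_2(I\times\Omega_o)}$ for every $T$ and every $\mu$-weight $\theta$.*

*(b) If $y_d$ is constant in time, the turnpike estimate (8) holds.*

*(c) Exact MPC is recursively feasible and satisfies (9) with $\eta_k=0$, with constants that also depend on $\tau$.*

*Proof.* We show that the constraint can be restricted to a fixed compact subset of $\Omega_c$. By the maximum principle, $u=0$ is admissible from every initial state with values in $[a,b]$.

*Step 1: optimal controls are uniformly bounded.* For elliptic problems such a bound is known [3]. We use the bounded penalization of Lewy and Stampacchia, cf. [7].

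Let $\varphi\in H_0^1(\Omega)$ solve $-\Delta\varphi=1$. Put $m_1=b-a+m$ and fix $M>m_1\|\varphi\|_\infty/\alpha$. Let $(x,u)$ be optimal on any bounded interval, from any initial state with values in $[a,b]$. Let $\tilde u$ be the truncation of $u$ to $[-M,M]$. With $h(s)=\min(1,s_+)$, let $x_\varepsilon$ solve the state equation from the same initial state with the Lipschitz feedback
$$u_\varepsilon=\tilde u_+\,h\Big(\frac{b-x_\varepsilon}{\varepsilon}\Big)-\tilde u_-\,h\Big(\frac{x_\varepsilon-a}{\varepsilon}\Big).$$
This control is nonpositive where $x_\varepsilon\ge b$ and nonnegative where $x_\varepsilon\le a$. Hence $a\le x_\varepsilon\le b$. Also $|u_\varepsilon|\le|\tilde u|$.

Let $\psi\ge0$ solve $\dot\psi-\Delta\psi=|u-\tilde u|$ with zero initial and boundary data. Where $x_\varepsilon-x>\varepsilon$ we have $x_\varepsilon>a+\varepsilon$, and hence $u_\varepsilon\le\tilde u$. Testing with $(x_\varepsilon-x-\psi-\varepsilon)_+$ and arguing symmetrically gives $|x_\varepsilon-x|\le\psi+\varepsilon$. Testing the equation for $\psi$ with $\varphi$ gives $\|\psi\|_{L_1}\le\|\varphi\|_\infty\|u-\tilde u\|_{L_1}$.

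Since $u^2-\tilde u^2\ge2M|u-\tilde u|$, optimality yields
$$0\le J_I(x_\varepsilon,u_\varepsilon)-J_I(x,u)\le\varepsilon m_1|I\times\Omega|+(m_1\|\varphi\|_\infty-\alpha M)\|u-\tilde u\|_{L_1}.$$
Letting $\varepsilon\to0$ shows $|u|\le M$.

*Step 2: the contact set stays inside $\Omega_c$.* We claim that there are $\sigma>0$ and a compact set $\Omega_0\subset\Omega_c$ such that every trajectory starting from $x_0$ at time $0$ with $|u|\le M$ and $a\le x\le b$ satisfies
$$a+\sigma\le x\le b-\sigma\qquad\text{outside }\Omega_0\text{ at all times.}\tag{12}$$
Otherwise there are such trajectories $x^j$, times $t^j$ and points $s^j\to s^*\in\bar\Omega\setminus\Omega_c$ with, say, $x^j(t^j,s^j)\to b$. We have $|x^j(t)-e^{t\Delta}x_0|\le Mt$ and $x_0(s^*)<b$. So $t^j\ge2\ell$ for some $\ell>0$ and all large $j$.

By parabolic $L_p$-regularity [8], the functions $x^j(t^j+\cdot)$ are bounded in $W_p^{2,1}((-\ell,0)\times\Omega)$ for every $p<\infty$. A subsequence converges in $C([-\ell,0];C^1(\bar\Omega))$. Its limit $z\le b$ vanishes on $\partial\Omega$, solves the heat equation in $O$, and satisfies $z(0,s^*)=b$. In particular $s^*\in\Omega$ and $\nabla z(0,s^*)=0$.

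Every component of $O$ reaches $\partial\Omega$, so the strong maximum principle gives $z<b$ in $(-\ell,0]\times O$. Thus $s^*\in\partial\Omega_c$. Hopf's lemma [8], applied on a ball in $O$ touching $s^*$, gives $\nabla z(0,s^*)\ne0$. This contradiction proves (12).

*Step 3: reduction.* Choose $\zeta\in C_c^\infty(\Omega_c;[0,1])$ equal to one near $\Omega_0$. The *reduced problem* imposes $a\le x\le b$ only on $\operatorname{supp}\zeta$. We show that a solution $w$ of (11) satisfying (12) solves the reduced problem.

Let $\mathcal E\subset W_2^{2,1}(I\times\Omega)$ be the space of states generated from zero by controls in $L_2(I\times\Omega_c)$. We identify each such state with its pair. Multiplication by a function in $C_c^\infty(\Omega_c)$ maps $\mathcal E$ continuously into itself.

Let $x+e$ be admissible for the reduced problem. Then $x+\zeta e$ is admissible for (11), so $\langle J'(w),\zeta e\rangle_I\ge0$.

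For the remainder $e'=(1-\zeta)e$, choose a smooth $\zeta_0$ equal to one on $\Omega_0$ and supported in $\{\zeta=1\}$. Truncating the control of $e'$ gives bounded functions $e_j\to e'$ in $\mathcal E$. Then $(1-\zeta_0)e_j\to e'$ as well. These functions are bounded and vanish on $\Omega_0$, so by (12) small multiples of either sign are admissible variations. Hence $\langle J'(w),e'\rangle_I=0$, and (2) holds for the reduced problem.

*Step 4: correctors.* For the reduced problem, let $Dw=x|_{\operatorname{supp}\zeta}$ and $F=L_2(\Omega)$. Choose $\zeta_1\in C_c^\infty(\Omega_c)$ equal to one on $\operatorname{supp}\zeta$. If $\dot z-\Delta z=f$ with zero data, then
$$p=\big((1-\zeta_1)z,\ -\zeta_1f+2\nabla\zeta_1\cdot\nabla z+z\Delta\zeta_1\big)$$
is a corrector with $\|p\|_I\le c\|f\|_I$. So the reduced problem satisfies Assumption 1.

Now (a) follows from Theorem 3. Theorem 6, with $v$ the uncontrolled trajectory, gives (8) for the steady solution $\bar w$ of the reduced problem. As $\bar x$ is the limit of $x_T(T/2)$, it satisfies $a\le\bar x\le b$ in all of $\Omega$. Hence $\bar w$ also solves the full steady problem, which proves (b).

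For (c), concatenate the past closed loop with the current prediction. By Step 1 this trajectory has $|u|\le M$, so it satisfies (12). By Step 3, the MPC schemes for (11) and for the reduced problem coincide, and so do the optimal pairs $w^*$. Theorem 7 applies. ∎

### 5.2. Control constraints for unstable equations

If $Dw=u$ and $A$ is unstable, Assumption 1(ii) fails, and so does the global estimate of Theorem 3. The influence of the horizon is nevertheless exponentially small. Let $\mathcal V_T(\xi)$ be the optimal value on $(0,T)$ from the initial state $\xi$.

**Theorem 10.** *Let $Dw=u$, let $A$ be constant in time, and let Assumption 1(i) hold. Suppose that $i\omega-A:V\to V^*$ is invertible on the complexified spaces for every $\omega\in\mathbb R$. Suppose also that $\mathcal V_T(\xi)\le M_0T$ for all $T\ge1$ and all $\xi$ in an $H$-ball around $x_0$. Then there are $c,\nu>0$ with*
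$$\|w_T-w_{T'}\|_{(0,T/2)}\le ce^{-\nu T}\qquad\text{for all }T'\ge T\ge2.$$
*If all data are constant in time, then also $\|x_T(T/2)-\bar x\|_H\le ce^{-\nu T}$.*

*Proof.* The Gårding inequality bounds $(i\omega-A)^{-1}$ in $L(V^*,V)$ for large $|\omega|$, and continuity bounds it for the remaining $\omega$. The Fourier transform therefore gives uniformly bounded correctors, except that their initial values are only bounded by $c\|f\|_I$ instead of vanishing. For small $\mu$, the proof of Lemma 2 provides $R$ on $I=(0,t_1)$ with $ERf=f$, $(Rf)_u=0$ and
$$\|\theta^{-1}Rf\|_I+\theta(0)^{-1}\|(Rf)_x(0)\|_H\le c\|\theta^{-1}f\|_I.\tag{13}$$

First let $T'\le2T$. We claim that each of $w=w_T$, $w_{T'}$ and, for constant data, $\bar w$ satisfies
$$\langle J'(w),e\rangle_{(0,T)}\ge-cT\big(\|e_x(0)\|_H+\|e\|_{(T-1,T)}\big)\quad\text{if }Ee=0,\ w_u+e_u\in K(t).\tag{14}$$

- The function $\mathcal V_T$ is convex, nonnegative and at most $M_0T$ near $x_0$. So $\mathcal V_T(x_0+\xi)\ge\mathcal V_T(x_0)-cT\|\xi\|_H$. Comparing $w_T$ with $w_T+se$ as $s\downarrow0$ gives (14), even without the last term.
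- For $w_{T'}$, apply this on $(0,T')$ to $\chi e-R(\dot\chi e_x)$, with $\chi=\min(1,(T-t)_+)$ and weight one. Then use $\|J'(w_{T'})\|_{(0,T')}\le c\sqrt T$.
- For $\bar w$, let $-A^*\bar\lambda=C^*(C\bar x-y_d)$. Steady optimality gives $\langle J'(\bar w),e\rangle_{(0,T)}\ge\langle\bar\lambda,e_x(0)-e_x(T)\rangle$, and (1) applies.

Let $\hat\theta=e^{-\mu|t-T/2|}$ and $G=Te^{-\mu T/2}$. For the first assertion take $\delta w=w_T-w_{T'}$ and $\theta=\min(1,e^{-\mu(t-T/2)})$. For the second take $\delta w=w_T-\bar w$ and $\theta=\hat\theta$. In both cases,
$$\hat\theta\le\theta\le1,\qquad|\dot\theta|\le\mu\hat\theta,\qquad\theta(0)^j\|\delta x(0)\|_H\le ce^{-j\mu T/2}\quad(j=1,2).$$

Put $N=\|\theta\,\delta w\|_{(0,T)}$, let $p=R(2\theta\dot\theta\,\delta x)$ with weight $\hat\theta$, and set $d=\theta^2\delta w-p$. By (13),
$$\|\theta^{-1}p\|_{(0,T)}\le c\mu N,\qquad T\big(\|d_x(0)\|_H+\|d\|_{(T-1,T)}\big)\le cG(N+G).$$
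Adding (14) for the two pairs, with $e=-d$ and $e=d$ respectively, gives $\langle Q\,\delta w,d\rangle_{(0,T)}\le cG(N+G)$. Applying (3) to $\theta\,\delta w$ now gives (7), so $N\le cG$ for small $\mu$.

The second assertion follows from (1). The first follows for arbitrary $T'$ by summing over the horizons $T,2T,4T,\dots$ ∎

### 5.3. Boundary control with box constraints

The spectral condition in Theorem 10 cannot be dropped. On $\Omega=(-1,1)$, with spatial variable $s$, consider
$$\dot x=x_{ss},\qquad\partial_\nu x(t,\pm1)=u_\pm(t),\qquad|u_\pm|\le1.$$
We use full observation, $y_d(s)=s$, and $u_d=(u_{d,-},u_{d,+})=(-2,2)$. The system is stabilizable and detectable, and the interior control $u=0$ keeps every trajectory bounded. The steady solution is $\bar x=y_d$, $\bar u=(-1,1)$.

**Theorem 11.** *Let $x_0=\bar x+m_0$ with a sufficiently small constant $m_0>0$. Then*
$$\|x_T(T/2)-\bar x\|_H>\frac{\alpha}{2T}\qquad\text{for all }T\ge\max(1,\alpha/m_0).$$

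*Proof.* Put $z=x_T-\bar x$ and $q=u_T-\bar u$. Then
$$J_{(0,T)}(w_T)-\alpha T=\int_0^T\tfrac12\|z\|_H^2+\tfrac\alpha2|q|^2+\alpha(|q_-|+|q_+|)\,dt.$$
Lowering $u_+$ by $2m_0$ on $(0,1)$ removes the mean of $x-\bar x$, after which the remainder decays exponentially. So this integral is at most $cm_0$. The energy estimate gives $\sup_t\|z(t)\|_H\le c\sqrt{m_0}$, and we choose $m_0$ so that this is at most $\alpha/2$.

The adjoint state solves $-\dot\lambda-\lambda_{ss}=z$, with Neumann conditions and $\lambda(T)=0$. Its boundary values are continuous in time. The optimal control equals $\bar u$ exactly when $\lambda(t,1)\le\alpha$ and $\lambda(t,-1)\ge-\alpha$.

Suppose $\bar u$ is applied on $(t_1,T)$. Then the mean $\bar z$ of $z$ is constant there, and the cosine expansion gives
$$|\lambda(t,\pm1)-\bar z\,(T-t)|\le\Big(\sum_{j\ge1}\frac4{\pi^4j^4}\Big)^{1/2}\|z(t_1)\|_H\le\|z(t_1)\|_H,\qquad t\in[t_1,T].\tag{15}$$

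Assume now that $\|z(T/2)\|_H\le\alpha/(2T)$, so that the mean at time $T/2$ satisfies $|\bar z|<\alpha/(2T)$. By (15), continuing with $\bar u$ from $T/2$ satisfies the optimality conditions. By uniqueness, $u_T=\bar u$ on $(T/2,T)$.

Let $t_1\le T/2$ be minimal with $u_T=\bar u$ on $(t_1,T)$. If $t_1=0$, then $\bar z=m_0\ge\alpha/T$, a contradiction. If $t_1>0$, continuity forces $|\lambda(t_1,\pm1)|=\alpha$ for one of the signs. But (15) bounds both values by $|\bar z|T+\alpha/2<\alpha$. ∎

For Neumann control of the heat equation, constant pointwise state bounds thus preserve the exponential turnpike property, by case (c) of Section 2.2 and Theorem 6. Control bounds can destroy it.

## 6. Conclusion and outlook

We have reduced exponential decay of sensitivity under arbitrary convex constraints to the solvability of one linear problem. This gave exponential turnpike estimates with active constraints and a closed-loop bound for MPC in which discretization errors are exponentially discounted along the horizon.

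Two questions remain open. If control and state constraints are active at the same place, correctors do not exist in general, and our results do not apply. For nonlinear equations, Theorem 3 covers linearized problems that satisfy Assumption 1, but we have not proved a horizon-uniform result for the nonlinear problem itself.
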